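\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{remark}
\newtheorem*{example*}{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\title{On the algebraic numbers with a given Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
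Let $\beta$ be the Mahler measure of an algebraic number. If $\beta$ is a unit, then by a theorem of Dixon and Dubickas it is the measure of a number in the normal closure of $\QQ(\beta)$, and hence of a number whose degree is bounded in terms of the degree of $\beta$. We study what happens for non-units. We prove that for every real number field $E\neq\QQ$ and every number field $L$, infinitely many generators of $E$ are Mahler measures without being the measure of any element of $L$. This proves a conjecture of Dubickas. We then show that the degree bound fails as well: for every $N$, there are quadratic Mahler measures which are attained only at numbers of degree greater than $N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\al$ be a non-zero algebraic number, let $\Omega\subset\CC$ be the set of its conjugates, and let $a>0$ be the leading coefficient of its primitive minimal polynomial in $\ZZ[x]$. Its \emph{Mahler measure} is
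\[
 M(\al)=a\prod_{z\in\Omega}\max\{1,\abs{z}\}.
\]
This is a real algebraic integer. It does not change when $\al$ is replaced by a conjugate or by $\al^{-1}$, and it is at least as large as the absolute values of the leading and the constant coefficient. We write $\cM$ for the set of all values $M(\al)$, and $\cM(L)$ for the set of values taken on a number field $L$. The best known question about $\cM$ is whether $1$ is an isolated point, which goes back to Lehmer \cite{Lehmer}; see Smyth \cite{Smyth} for a survey. Our subject is the \emph{inverse problem}: given $\beta$, when does the equation $M(\al)=\beta$ have a solution, and where should one look for it?

Adler and Marcus \cite{AdlerMarcus} observed that an element $\beta>1$ of $\cM$ is a Perron number, that is, it exceeds the absolute values of its other conjugates. Boyd \cite{BoydInverse, BoydPerron} began the systematic study of the inverse problem and found Perron units outside $\cM$. In the other direction, Dubickas \cite{DubickasNumbers} showed that every Perron number has an integer multiple in $\cM$. For units the problem was solved by Dixon and Dubickas \cite{DixonDubickas}. They proved that a unit $\beta\in\cM$ of degree $d$ is the measure of a unit which lies in the normal closure of $\QQ(\beta)$ and has degree at most $\binom{d}{\lfloor d/2\rfloor}$, so that a finite search decides whether a given unit is in $\cM$. They obtained a similar bound for all $\beta$ in the variant of the problem where reducible polynomials are allowed.

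Much less is known about the elements of $\cM$ which are not units. Dixon and Dubickas asked whether $\al$ can still be chosen in the normal closure of $\QQ(\beta)$. Schinzel \cite{Schinzel} showed that it cannot: every real quadratic field $E$ contains an element of $\cM\setminus\cM(E)$. His paper left open whether $1+\sqrt{17}\in\cM$, and this has since been answered in the negative \cite{Wang, DobWang}. Dubickas \cite{DubickasCubic} extended Schinzel's theorem to cyclic cubic fields, and conjectured that it holds for every number field $E\neq\QQ$ which is not totally complex. As Mahler measures are real, such a field is to be regarded as a subfield of $\RR$.

Our first result proves this conjecture, in a stronger form.

\begin{thm}\label{thm:field}
Let $E\subset\RR$ be a number field other than $\QQ$, and let $L\subset\CC$ be any number field. Then there are infinitely many $\beta$ with $\QQ(\beta)=E$ such that $\beta\in\cM$ and $\beta\notin\cM(L)$.
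\end{thm}

Dubickas's conjecture is the case $L=E$. Taking for $L$ the normal closure of $E$, we see that the question of Dixon and Dubickas has a negative answer in every real field other than $\QQ$. The rational elements of $\cM$ are the positive integers, and these lie in $\cM(\QQ)$. So by applying Theorem \ref{thm:field} to $K\cap\RR$ we also obtain a complete list of the fields in which Schinzel's phenomenon occurs:

\begin{cor}\label{cor:fields}
A number field $K\subset\CC$ contains an element of $\cM\setminus\cM(K)$ if and only if $K\cap\RR\neq\QQ$.
\end{cor}

We prove Theorem \ref{thm:field} in \S\ref{sec:field}, after some preparation in \S\ref{sec:conjugates}. The numbers $\beta$ constructed there are measures of numbers which are quadratic over $E$. Thus one could still hope to save the second half of the theorem of Dixon and Dubickas, namely a bound for the degree of $\al$ in terms of the degree of $\beta$. Such a bound would again reduce the inverse problem to a finite search, by Northcott's theorem. Our second result shows that there is no such bound, even when $\beta$ is quadratic.

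\begin{thm}\label{thm:degree}
For every $N$ there are infinitely many quadratic numbers $\beta\in\cM$ such that every solution of $M(\al)=\beta$ has degree greater than $N$.

More precisely, for every odd prime $p$ there are infinitely many quadratic numbers which are the Mahler measure of a number of degree $8p-6$, but of no number of degree at most $2\log_2p-4$.
\end{thm}

The proof is given in \S\ref{sec:degree}. The examples have the form
\[
 \beta=3\cdot4^s\bigl(2+\sqrt{B^2+4}\,\bigr),
\]
with $B$ close to $3p\cdot2^s$. Each of them is the measure of the imprimitive quadratic polynomial $3\cdot4^s(Bx^2-4x-B)$, so the large degree is forced entirely by the requirement of irreducibility in $\ZZ[x]$. We show that a solution of $M(\al)=\beta$ gives rise to two polynomials, with constant term $1$ and without zeros in the open unit disc, which differ in some coefficient by at least a constant times $p$. This is impossible in small degree. In large degree, a solution can be built from the congruence $(1-x)^{p-1}\equiv1+x+\cdots+x^{p-1}\pmod p$.

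The field $\QQ(\beta)$ varies in Theorem \ref{thm:degree}. We do not know whether the same behavior can occur inside a single number field.

\section{The conjugates outside the unit circle}\label{sec:conjugates}

In this section we describe the solutions of $M(\al)=\beta$ in terms of polynomials over $\QQ(\beta)$. The method, which is to follow the set of large conjugates of $\al$ under the Galois group, is that of \cite{AdlerMarcus, BoydPerron, DixonDubickas}; for quadratic $\beta$ compare also \cite{Schinzel}. We include the short proofs.

The \emph{content} of a polynomial over a number field is the fractional ideal generated by its coefficients. It is multiplicative, by Gauss's lemma. A \emph{valuation above} a prime $p$ is a valuation $v$ on $\Qbar$ with $v(p)=1$. It takes integer values on the non-zero elements of a number field in which $p$ is unramified. We put $v^+=\max\{v,0\}$ and $v^-=\max\{-v,0\}$.

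Let $\al$, $\Omega$ and $a$ be as in the introduction, and let $S=\{z\in\Omega:\abs{z}>1\}$. Suppose that $\beta=M(\al)$ has degree $d\geq2$, and let $\beta_1=\beta,\beta_2,\ldots,\beta_d$ be its conjugates.

\begin{lemma}\label{lem:sets}
There are subsets $S_1=S,S_2,\ldots,S_d$ of $\Omega$ with the following properties.
\begin{enumerate}[(a)]
\item For $\sigma\in\Gal(\Qbar/\QQ)$ we have $\sigma S_i=S_j$ if and only if $\sigma\beta_i=\beta_j$.
\item Every element of $\Omega$ lies in the same number $k=k(\al)$ of the sets $S_j$, and $1\leq k\leq d-1$.
\item For every valuation $v$ above a prime we have $v(a)=\sum_{z\in\Omega}v^-(z)$, and
\begin{align}
 v(\beta_j)&=\sum_{z\in S_j}v^+(z)+\sum_{z\in\Omega\setminus S_j}v^-(z)\qquad(1\leq j\leq d),\label{eq:val}\\
 v(\beta_1\cdots\beta_d)&=k\sum_{z\in\Omega}v^+(z)+(d-k)\sum_{z\in\Omega}v^-(z).\label{eq:valnorm}
\end{align}
\end{enumerate}
\end{lemma}
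\begin{proof}
As $S$ is stable under complex conjugation, $\beta=\pm a\prod_{z\in S}z$. Hence $\sigma\beta=\pm a\prod_{z\in\sigma S}z$, with the same sign. If $\sigma S=S$, then $\sigma\beta=\beta$. If $\sigma S\neq S$, then $\sigma S$ arises from $S$ by exchanging some elements of modulus $>1$ for elements of modulus $\leq1$, so $\abs{\sigma\beta}<\beta$. Thus $S$ and $\beta$ have the same stabilizer, and we obtain (a) by setting $S_j=\sigma S$ whenever $\sigma\beta=\beta_j$.

The Galois group permutes the $S_j$ and is transitive on $\Omega$, so $k$ is well defined. Since $\beta$ is irrational, $S$ is neither empty nor all of $\Omega$. This gives (b).

The formula for $v(a)$ is Gauss's lemma for the primitive polynomial $a\prod_{z\in\Omega}(x-z)$. Adding $\sum_{z\in S_j}v(z)$ to it gives \eqref{eq:val}, and summing over $j$ gives \eqref{eq:valnorm}.
\end{proof}

\begin{lemma}\label{lem:k=1}
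Let $E=\QQ(\beta)$.
\begin{enumerate}[(a)]
\item Suppose that $k(\al)=1$ and $\al\in S$. Then $E\subseteq\QQ(\al)$, and $g=\prod_{z\in S}(x-z)$ is the minimal polynomial of $\al$ over $E$. We have $g(0)=\pm\beta/a$, and the content of $g$ is $\fc^{-1}$ for an integral ideal $\fc$ of norm $a$. The images of $g$ under the other embeddings of $E$ have all their roots in the closed unit disc.
\item If $d\geq3$ and $k(\al)=d-1$, then $k(\al^{-1})=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a) the sets $S_j$ partition $\Omega$. So any $\sigma$ with $\sigma\al\in S$ stabilizes $S$, and therefore fixes $\beta$. This shows that $E\subseteq\QQ(\al)$ and that $S$ is the set of conjugates of $\al$ over $E$. The images of $g$ under the embeddings of $E$ are the polynomials $g_j=\prod_{z\in S_j}(x-z)$. The content of the monic polynomial $g$ is the inverse of an integral ideal $\fc$, and $N(\fc)=a$ because $ag_1\cdots g_d$ is primitive. The remaining claims are clear.

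In case (b), double counting gives $\#S=\frac{d-1}{d}\#\Omega>\frac12\#\Omega$. Hence $\Omega$ is not stable under inversion, and so it has no element on the unit circle. The sets attached to $\al^{-1}$ are then the images of the sets $\Omega\setminus S_j$ under inversion, and $k(\al^{-1})=d-k(\al)=1$.
\end{proof}

All our constructions use the following converse of Lemma \ref{lem:k=1}(a).

\begin{lemma}\label{lem:converse}
Let $E\subset\RR$ be a number field, and let $g\in E[x]$ be monic and irreducible, with content $\fc^{-1}$. Suppose that all roots of $g$ lie outside the unit circle, and that all roots of its images under the other embeddings of $E$ lie inside the unit circle. Then a root $\al$ of $g$ has degree $[E:\QQ]\deg g$, and $M(\al)=N(\fc)\abs{g(0)}$.
\end{lemma}
\begin{proof}
The product of all the images of $g$ is the characteristic polynomial of $\al$ for the extension $E(\al)/\QQ$, so it is a power of the monic minimal polynomial of $\al$. By the assumption on the roots, it has $\al$ as a simple root, and hence it is irreducible over $\QQ$. Its content is $1/N(\fc)$, and its roots outside the unit circle are those of $g$.
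\end{proof}

\section{Multiples of Pisot numbers and proof of Theorem \ref{thm:field}}\label{sec:field}

Recall that a Pisot number is a real algebraic integer $\theta>1$ whose other conjugates lie inside the unit circle. Then $M(\theta)=\theta$. Schinzel \cite{Schinzel} had the idea of multiplying a quadratic Mahler measure by a split prime, and of realizing the product by a quartic number. We begin with an instance of this.

\begin{example*}
Let $\theta=(1+\sqrt5)/2$ and $b=(7-\sqrt5)/22$. The polynomial $x^2+bx-\theta$ has two real roots outside the unit circle, while its conjugate has two non-real roots inside. Since $1/b$ is an algebraic integer of norm $11$, Lemma \ref{lem:converse} shows that $11\theta\in\cM$. Explicitly, it is the measure of any root of $11x^4+7x^3-10x^2-6x-11$.
\end{example*}

From now on, $E\subset\RR$ is a number field of degree $d\geq2$. For $\gamma\in E$ we write $\gamma_1=\gamma,\gamma_2,\ldots,\gamma_d$ for its images under the embeddings of $E$, and $N(\gamma)$ for their product. By Dirichlet's unit theorem, there is a unit $\eta\in E$ with $\eta>1$ and $\abs{\eta_j}<1$ for all $j\geq2$.

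\begin{prop}\label{prop:multiples}
Let $\theta$ be a Pisot number with $\QQ(\theta)=E$, and let $t\geq1$. There is a constant $C\geq\theta$ with the following property. If $p_1,\ldots,p_t$ are primes which are norms of prime ideals of $E$, and
\begin{equation}\label{eq:growth}
 p_i>C\,p_1\cdots p_{i-1}\qquad(1\leq i\leq t),
\end{equation}
then $p_1\cdots p_t\,\theta\in\cM$.
\end{prop}
\begin{proof}
We first note two consequences of \eqref{eq:growth}. For every choice of signs,
\begin{equation}\label{eq:signs}
 p_1^{\pm1}\cdots p_t^{\pm1}\notin[\theta^{-1},\theta].
\end{equation}
Moreover, no $p_i$ divides $N(\theta)$, since $\abs{N(\theta)}<\theta$.

Let $\delta>0$ be the least of the numbers $1$, $\theta-1$, and $1-\abs{\theta_j}$ for $j\geq2$. Let $\fp_i$ be a prime ideal of norm $p_i$. If $C$ is large enough, then Minkowski's theorem provides a non-zero $b^{(i)}\in\fp_i^{-1}$ all of whose conjugates have modulus less than $\delta/t$. This number is not an algebraic integer, so $\ord_{\fp_i}b^{(i)}=-1$. We set
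\[
 b=b^{(1)}+\cdots+b^{(t)}\qquad\text{and}\qquad g(x)=x^2+bx+\theta.
\]
The content of $g$ is $(\fp_1\cdots\fp_t)^{-1}$. On the unit circle we have $\abs{x^2+\theta_j}\geq\delta>\abs{b_jx}$. By Rouch\'e's theorem, both roots of $x^2+b_jx+\theta_j$ lie outside the unit circle for $j=1$, and inside for $j\geq2$. In view of Lemma \ref{lem:converse}, it remains to show that $g$ has no root in $E$.

Suppose that $g$ has the roots $\gamma$ and $\theta/\gamma$ in $E$. At $\fp_i$ their product has order $0$ and their sum has order $-1$, so $\ord_{\fp_i}\gamma=\pm1$. At all other primes both roots are integral. Hence
\[
 \abs{N(\gamma)}=n\,p_1^{\pm1}\cdots p_t^{\pm1}\qquad\text{with }1\leq n\leq\abs{N(\theta)}.
\]
On the other hand, the location of the roots gives $1<\abs{\gamma}<\theta$, and $\abs{\theta_j}<\abs{\gamma_j}<1$ for $j\geq2$. Therefore $\abs{N(\theta)}/\theta<\abs{N(\gamma)}<\theta$, which contradicts \eqref{eq:signs}.
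\end{proof}

To keep the solutions of $M(\al)=\beta$ out of $L$, we will use one prime for each field between $E$ and $L$.

\begin{lemma}\label{lem:primes}
Let $L/\QQ$ be a finite Galois extension, and let $E\subsetneq F\subseteq L$.
\begin{enumerate}[(a)]
\item There are infinitely many prime ideals $\fr$ of $E$, of prime norm, such that no prime of $F$ above $\fr$ has residue degree $1$ over $E$.
\item If $d=2$, there are infinitely many primes $p$, split in $E$ and unramified in $L$, whose Frobenius elements in $\Gal(L/\QQ)$ fix at most one embedding of $F$ into $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H=\Gal(L/E)$. For any action of $H$ on a finite set, the average number of fixed points equals the number of orbits. On the $E$-embeddings of $F$ into $L$ there is one orbit, and the identity has at least two fixed points. So some element of $H$ has none. If $d=2$, then there are two orbits on the set of all embeddings of $F$ into $L$, and the identity has at least four fixed points. So some element of $H$ has at most one. Now apply Chebotarev's theorem, to $L/E$ for (a) and to $L/\QQ$ for (b). In (a) we also use that the prime ideals of prime norm have density $1$.
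\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
After enlarging $L$, we may assume that it is Galois over $\QQ$ and contains $E$. Let $\mathcal F$ be the finite set of fields $F$ with $E\subseteq F\subseteq L$. We treat the quadratic fields separately.

\emph{The case $d\geq3$.} For each $F\in\mathcal F$ we choose a prime ideal $\fr_F$ of $E$ of prime norm $r_F$, in such a way that the $r_F$ are distinct and unramified in $L$. For $F\neq E$ we take $\fr_F$ as in Lemma \ref{lem:primes}(a). By the Chinese remainder theorem, there is an algebraic integer $\gamma\in E$ which has order $1$ at each $\fr_F$, and order $0$ at the other primes above the $r_F$. For large $n$, the number $\theta=\abs{\gamma}\eta^n$ is a Pisot number which generates $E$. By Proposition \ref{prop:multiples}, we have
\[
 \beta=p\theta\in\cM
\]
for every sufficiently large prime $p>\theta$ which splits completely in $L$. We claim that $\beta\notin\cM(L)$.

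Suppose that $\beta=M(\al)$ with $\al\in L$. Then $\Omega\subset L$. If $v$ is a valuation above one of the $r_F$, then $v(N(\beta))=1$, and \eqref{eq:valnorm} reads
\begin{equation}\label{eq:one}
 k\sum_{z\in\Omega}v^+(z)+(d-k)\sum_{z\in\Omega}v^-(z)=1.
\end{equation}
Both sums are non-negative integers, so $k=1$ or $k=d-1$. By Lemma \ref{lem:k=1}(b), we may assume that $k=1$, and after passing to a conjugate we may assume that $\al\in S$. Since $d-1\geq2$, it follows from \eqref{eq:one} that $\al$ is integral at all primes above the $r_F$, and that no $r_F$ divides $a$.

Let $F=\QQ(\al)$. By Lemma \ref{lem:k=1}(a), we have $F\in\mathcal F$ and $N_{F/E}(\al)=\pm\beta/a$. Therefore
\[
 1=\ord_{\fr_F}N_{F/E}(\al)=\sum_{\mathfrak R\mid\fr_F}f(\mathfrak R/\fr_F)\ord_{\mathfrak R}\al,
\]
where $f(\mathfrak R/\fr_F)$ denotes the residue degree. All terms are non-negative, so one of the residue degrees is $1$. By the choice of $\fr_F$, this forces $F=E$.

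Thus $\al=\pm p\theta/a$, and each $S_j$ has one element. If $v$ is a valuation above $p$, then all conjugates of $\al$ have the same valuation $w=1-v(a)\in\ZZ$. By \eqref{eq:val},
\[
 1=\max\{w,0\}+(d-1)\max\{-w,0\},
\]
and so $w=1$. The constant coefficient of the minimal polynomial of $\al$ is then divisible by $p^d$. This is impossible, as $M(\al)=p\theta<p^2$.

\emph{The case $d=2$.} Here we take $\theta=\eta$ and $t=\#\mathcal F$. For each $F\in\mathcal F$ we choose a prime $p_F$ which is split in $E$ and unramified in $L$, and which for $F\neq E$ is as in Lemma \ref{lem:primes}(b). By choosing these primes one after another, we can satisfy \eqref{eq:growth} in infinitely many ways. Let $m$ be their product. Then $\beta=m\theta\in\cM$ by Proposition \ref{prop:multiples}.

Suppose that $\beta=M(\al)$ with $\al\in L$. We have $k=1$, so $\Omega$ is the disjoint union of $S_1$ and $S_2$. We may assume that $\al\in S_1$, and then $F=\QQ(\al)$ belongs to $\mathcal F$. For a valuation $v$ above $p_F$, the equations \eqref{eq:val} become
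\[
 \sum_{z\in S_1}v^+(z)+\sum_{z\in S_2}v^-(z)=1\qquad\text{and}\qquad\sum_{z\in S_2}v^+(z)+\sum_{z\in S_1}v^-(z)=1.
\]
In each equation exactly one $z\in\Omega$ contributes, and these two elements are different. The Frobenius element attached to $v$ preserves $v$. It also preserves $S_1$ and $S_2$, because $p_F$ splits in $E$. So it fixes two conjugates of $\al$, that is, two embeddings of $F$. By the choice of $p_F$, this forces $F=E$.

Thus $\al=\pm\rho\theta$ with $\rho=m/a$. For any valuation $v$ above a prime, both conjugates of $\al$ have valuation $v(\rho)$, and \eqref{eq:val} gives $\abs{v(\rho)}=v(m)$. Hence $\rho=\prod_Fp_F^{\pm1}$. But one conjugate of $\al$ has modulus $\rho\theta>1$, and the other has modulus $\rho/\theta\leq1$. This contradicts \eqref{eq:signs}.
\end{proof}

\section{Quadratic measures and proof of Theorem \ref{thm:degree}}\label{sec:degree}

We first introduce the numbers $\beta$. We then bound the degree of any solution of $M(\al)=\beta$ from below, and finally we construct a solution.

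Call a positive integer $B$ \emph{admissible} if
\begin{enumerate}[(i)]
\item $B\equiv15\pmod{150}$,
\item $B^2+4$ is squarefree, and
\item $\abs{3B/t_1-2^jt_2}\geq9$ for all integers $j\geq0$ and $1\leq t_1,t_2\leq8$.
\end{enumerate}
By (i), $B$ is odd, divisible by $3$ and $5$, and not divisible by $25$.

\begin{lemma}\label{lem:admissible}
Let $\lambda>0$. For all sufficiently large $T$, the interval $[T,(1+\lambda)T]$ contains an admissible integer.
\end{lemma}
\begin{proof}
By a theorem of Ricci \cite{Ricci}, an irreducible quadratic polynomial in $\ZZ[x]$ whose values have no common square factor greater than $1$ takes squarefree values on a set of positive integers which has a positive natural density. This applies to $(150x+15)^2+4$, whose value at $0$ is the prime $229$. So the interval contains $\gg_\lambda T$ integers satisfying (i) and (ii). Only $O_\lambda(\log T)$ of them violate (iii).
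\end{proof}

Let $B$ be admissible, and let $m$ be a power of $2$. We put $\Delta=B^2+4$ and $E=\QQ(\sqrt\Delta)$. The non-trivial automorphism of $E$, and its action on $E[x]$, will be denoted by a prime. The ring of integers of $E$ is $\cO=\ZZ[\eps]$, where
\[
 \eps=\frac{B+\sqrt\Delta}{2},\qquad\eps^2=B\eps+1,\qquad\eps'=-\eps^{-1}.
\]
Reducing $x^2-Bx-1$ modulo $2$ and $3$, we see that $2$ is inert in $E$, and that $3\cO$ is the product of the two conjugate prime ideals $(3,\eps\pm1)$. We have $N(\eps\pm1)=\pm B$. The ideal generated by $\eps+1$ and $\eps-1$ contains $2$ and $B$, so these two numbers are coprime. Now let
\begin{equation}\label{eq:beta}
 c=\frac{\eps+1}{\eps-1}=\frac{2+\sqrt\Delta}{B},\qquad A=3m^2B,\qquad\beta=Ac=3m^2(2+\sqrt\Delta).
\end{equation}
Then
\begin{equation}\label{eq:c}
 1<c<1+\frac3B,\qquad c'=-\frac1c,\qquad\cO+c\,\cO=(\eps-1)^{-1}\cO.
\end{equation}

\subsection{A lower bound for the degree}

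Suppose that $M(\al)=\beta$. Since $\beta$ is quadratic, $k(\al)=1$. After replacing $\al$ by a conjugate, Lemma \ref{lem:k=1}(a) applies. Let $a$, $g$ and $\fc$ be as in that lemma, and let $n=\deg g$, so that $\al$ has degree $2n$.

\begin{lemma}\label{lem:content}
We have $a=A$ and $g(0)=\pm c$. The content of $m(\eps-1)g$ is $\fl^{-1}$, where $\fl$ is one of the two prime ideals above $3$.
\end{lemma}
\begin{proof}
From $\abs{g(0)}>1\geq\abs{g'(0)}$ we get $1/c\leq a/A<c$. The constant coefficient of $agg'\in\ZZ[x]$ is $-A^2/a$, so $a$ divides $A^2$. Write $a/A=u/w$ in lowest terms. As $Au/w$ and $Aw/u$ are integers, $uw$ divides $A$.

Suppose that $u\neq w$. By \eqref{eq:c},
\[
 1\leq\abs{u-w}<\frac3B\min\{u,w\}.
\]
So both $u$ and $w$ exceed $B/3$. One of them is odd, hence divides $3B$, and hence equals $3B/t_1$ for an integer $t_1\leq8$. In particular, $\abs{u-w}<9$. The other one divides $m^2t_1$, so it equals $2^jt_2$ with $t_2\leq8$. This contradicts (iii). Thus $a=A$ and $g(0)=\pm c$.

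It follows that $\fc^{-1}$ contains $1$ and $c$. By \eqref{eq:c}, $\fc=(\eps-1)\mathfrak e$ for an integral ideal $\mathfrak e$, and $N(\mathfrak e)=A/B=3m^2$. Since $2$ is inert, $\mathfrak e=m\fl$ with $N(\fl)=3$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $2^n>B/(12m)$.
\end{prop}
\begin{proof}
For a polynomial $P$ of degree at most $n$, let $P^*(x)=x^nP(1/x)$. Write $g(0)=\delta c$ with $\delta=\pm1$. We apply one step of the Schur--Cohn algorithm \cite{Cohn} to $g$, by setting
\[
 q=\frac{\delta c\,g-g^*}{c^2-1}\in E[x].
\]
Then $q(0)=1$, $\deg q\leq n-1$, and $g=\delta c\,q+q^*$.

The real polynomials $g$ and $(g')^*$ have no zeros in the open unit disc. On this disc, the quotients $g^*/g$ and $g'/(g')^*$ are finite Blaschke products, and so they are bounded by $1$ in modulus. As $\abs{c'}<1<c$, it follows that neither $q$ nor $q'$ vanishes there. Each of $q$ and $q'$ is therefore a product of at most $n-1$ factors $1-zx$ with $\abs{z}\leq1$, and all their coefficients are at most $2^{n-1}$ in modulus.

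Let $q_\pm=q\pm\delta q^*$, so that $q_\pm^*=\pm\delta q_\pm$. We consider
\[
 G=3m(\eps-1)g=3m\delta\,(\eps q_++q_-).
\]
By Lemma \ref{lem:content}, the content of $G$ is $3\fl^{-1}=(3,\eps+\kappa)$ for a sign $\kappa=\pm1$. Hence $G=\eps X+Y$ with $X,Y\in\ZZ[x]$, and
\begin{equation}\label{eq:mod3}
 Y\equiv\kappa X\not\equiv0\pmod3.
\end{equation}
Computing $G-\delta G^*$ and $\eps^{-1}(G+\delta G^*)$ in two ways, we find
\begin{align*}
 \eps(X-\delta X^*)+(Y-\delta Y^*)&=6m\delta\,q_-,\\
 (X+\delta X^*)+\eps^{-1}(Y+\delta Y^*)&=6m\delta\,q_+.
\end{align*}
We subtract from each equation its conjugate. Since $\eps-\eps'=\eps^{-1}-(\eps')^{-1}=\sqrt\Delta$, this gives
\[
 \sqrt\Delta\,(X-\delta X^*)=6m\delta\,(q_--q_-'),\qquad\sqrt\Delta\,(Y+\delta Y^*)=6m\delta\,(q_+-q_+').
\]
The coefficients on the right are at most $12m\cdot2^n$ in modulus. If $12m\cdot2^n\leq B$, this is less than $\sqrt\Delta$, and so $X^*=\delta X$ and $Y^*=-\delta Y$. But then $Y^*\equiv\kappa X^*\pmod3$ becomes $-Y\equiv\kappa X\pmod3$, which contradicts \eqref{eq:mod3}.
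\end{proof}

\subsection{Construction of a solution}

We will now run this argument backwards. The next lemma provides the polynomials which $q$ and $q'$ will approximate.

\begin{lemma}\label{lem:pair}
Let $p$ be an odd prime. There are $P_1,P_2\in\RR[x]$, of degree at most $2p-2$ and without zeros in the closed unit disc, such that $P_1(0)=P_2(0)=1$ and
\[
 P_1-P_2=pR,\qquad\text{where }R\in\ZZ[x]\text{ and }R\equiv-x\pmod{x^2}.
\]
\end{lemma}
\begin{proof}
Let $U_1=(1-x)^{p-1}$ and $U_2=1+x+\cdots+x^{p-1}$. These polynomials are congruent modulo $p$, and $R=(U_1-U_2)/p$ has the required form. Their zeros lie on the unit circle, and we have to move the zeros outwards without changing the difference.

For $0<\rho\leq1$, consider the linear map
\[
 (W_1,W_2)\longmapsto U_1(\rho x)W_1(x)-U_2(\rho x)W_2(x)
\]
from pairs of real polynomials of degree less than $p-1$ to real polynomials of degree less than $2p-2$. It is invertible because $U_1$ and $U_2$ are coprime, and its inverse is bounded for $\rho$ near $1$. Let $(W_1,W_2)$ be the preimage of the polynomial
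\[
 \frac{pR(x)-U_1(\rho x)+U_2(\rho x)}{x}.
\]
This polynomial tends to $0$ as $\rho\to1$, and hence so do $W_1$ and $W_2$. For $\rho<1$ sufficiently close to $1$, the polynomials $P_i(x)=U_i(\rho x)(1+xW_i(x))$ have all the stated properties.
\end{proof}

\begin{prop}\label{prop:exists}
Let $p$ be an odd prime. There are $\lambda>0$ and $m_0$ with the following property. If $m\geq m_0$ is a power of $2$, and $B$ is admissible with $3pm\leq B\leq3pm(1+\lambda)$, then the number $\beta$ in \eqref{eq:beta} is the Mahler measure of an algebraic number of degree $8p-6$.
\end{prop}
\begin{proof}
Let $P_1$, $P_2$ and $R$ be as in Lemma \ref{lem:pair}. We set
\[
 Q=m+\frac{\eps+1}{3}R+5Z\in E[x],
\]
where $Z\in x\ZZ[x]$ has degree at most $2p-2$ and is chosen so that every coefficient of $Q-mP_1$ is at most $5/2$ in modulus. Then $Q'=Q-\frac13\sqrt\Delta\,R$, and so
\[
 \frac{Q'}{m}-P_2=\Bigl(\frac Qm-P_1\Bigr)+\Bigl(p-\frac{\sqrt\Delta}{3m}\Bigr)R.
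\]
If $\lambda$ is small and $m_0$ is large in terms of $p$, then $Q/m$ and $Q'/m$ are so close to $P_1$ and $P_2$ that neither vanishes on the closed unit disc.

Let $n=4p-3$ and $Q^*(x)=x^nQ(1/x)$. We define
\[
 g=\frac{cQ+Q^*}{m}.
\]
This is a monic polynomial of degree $n$ with $g(0)=c$. We check the hypotheses of Lemma \ref{lem:converse}.

On the unit circle, $\abs{Q^*}=\abs{Q}\neq0$ and $\abs{(Q')^*}=\abs{Q'}\neq0$. Since $c>1$, Rouch\'e's theorem shows that $g$, like $Q$, has no zeros in the closed unit disc. Since $\abs{c'}<1$, it also shows that $g'$, like $(Q')^*$, has $n$ zeros in the open unit disc.

As $N(\eps+1)=B$ is divisible by $5$ but not by $25$, there is a prime ideal $\fr$ above $5$ at which $\eps+1$, and hence $c$, has order $1$. All coefficients of $Q-m$ have positive order at $\fr$. So $g$ is an Eisenstein polynomial at $\fr$, and it is irreducible over $E$.

It remains to find the content of $g$. Let $\fl=(3,\eps-1)$, so that $(\eps+1)/3\in\fl^{-1}$. The content of $Q$ lies between $m\cO$ and $\fl^{-1}$, and therefore it is $2^j\cO$ or $2^j\fl^{-1}$ for some $j\geq0$. The coefficient of $x$ in $Q$ has the form $(y-\eps)/3$ with $y\in\ZZ$. This number is not in $\cO$, and it has order $0$ at the prime $2\cO$. So the content of $Q$ is $\fl^{-1}$. Since $n>2\deg Q$, no power of $x$ occurs in both $Q$ and $Q^*$. By \eqref{eq:c}, the content of $g$ is thus
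\[
 m^{-1}(\cO+c\,\cO)\,\fl^{-1}=\bigl(m(\eps-1)\fl\bigr)^{-1}.
\]
The ideal $m(\eps-1)\fl$ has norm $3m^2B=A$. By Lemma \ref{lem:converse}, any root of $g$ has degree $2n=8p-6$ and Mahler measure $Ac=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Let $p$ be an odd prime, and take $\lambda$ and $m_0$ from Proposition \ref{prop:exists}. By Lemma \ref{lem:admissible}, for every sufficiently large power $m$ of $2$ there is an admissible $B$ with $3pm\leq B\leq3pm(1+\lambda)$. The quadratic number $\beta$ in \eqref{eq:beta} is then the measure of a number of degree $8p-6$, and it tends to infinity with $m$. By Proposition \ref{prop:lower}, every solution of $M(\al)=\beta$ has degree $2n$ with $2^n>B/(12m)\geq p/4$. Hence its degree exceeds $2\log_2p-4$. This proves the second statement of the theorem, and the first follows by taking $p$ large.
\end{proof}

\end{document}
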